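\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\title[Least Catalan numbers]{The least Catalan number in a residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Linnik-type theorem for the Catalan numbers: every residue class modulo an odd prime power $m$ contains some $C_n$ with $n\ll m^{32}$. We also obtain a polynomial bound for reduced classes to composite moduli whose prime factors are all large, and show that almost all classes modulo $2^\alpha$ are omitted. This answers two questions of Rowland and Yassawi.
\end{abstract}

\maketitle

\section{Introduction}

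Write $B(n)=\binom{2n}{n}$, and let $C_n=B(n)/(n+1)$ be the $n$th Catalan number. Some residue classes contain no Catalan number. Eu, Liu and Yeh \cite{ELY} showed that this happens for $3\Mod 4$, and Liu and Yeh \cite{LY} did the same for $9\Mod{16}$. Rowland and Yassawi \cite[Section 3.1]{RY} found more examples and raised two questions. Is any class modulo a power of $3$ omitted? Does the proportion of classes modulo $2^\alpha$ that are attained tend to $0$? Straub \cite[Section 4.4]{St} extended the computations for both, and verified that no class modulo $3^9$ is omitted.

For integers $a$ and $m\ge1$, let $N(a,m)$ be the least $n\ge0$ with $C_n\equiv a\Mod m$, or $\infty$ if there is none. Berend and Harmse \cite{BH} obtained qualitative results on the distribution of $B(n)$ modulo a fixed odd prime power. Garaev, Luca and Shparlinski \cite{GLS} used character sums to prove that
\begin{equation}\label{eq:GLS}
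N(a,p)\le p^{13/2}(\log p)^6
\end{equation}
for all large primes $p$, where earlier arguments needed $p^{O(p)}$ terms. Burns \cite{Bu} gave a short proof that $N(a,p)$ is finite for every prime $p\ge5$. We know of no earlier polynomial bound for composite moduli.

Our main result gives such a bound for all odd prime powers, uniformly in the prime and the exponent.

\begin{thm}\label{thm1}
For every power $m$ of an odd prime and every integer $a$, we have
\[N(a,m)\ll m^{32},\]
with an absolute implied constant. If $m$ is a power of $3$, then $N(a,m)\ll m^{10}$.
\end{thm}

\noindent In particular, no class modulo a power of $3$ is omitted. Finiteness alone is close in spirit to \cite{BH}, and most of the work lies in the polynomial bound. We do not improve \eqref{eq:GLS} when $m$ is prime. The same estimates apply to moduli with several prime factors.

\begin{thm}\label{thm2}
Let $\eta>0$, and let $m$ be sufficiently large in terms of $\eta$. If every prime factor of $m$ is at least $m^\eta$ and $\gcd(a,m)=1$, then
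\[N(a,m)\le m^{27\omega(m)}.\]
\end{thm}

\noindent Some condition on the prime factors is to be expected. Erd\H{o}s, Graham, Ruzsa and Straus \cite{EGRS} proved that $B(n)$ is infinitely often coprime to any two given odd primes, but it is believed to be coprime to $3\cdot5\cdot7\cdot11$ only finitely often; see \cite{Po}. Our last result answers the second question of Rowland and Yassawi, and shows that Theorem \ref{thm1} fails strongly at the prime $2$.

\begin{thm}\label{thm3}
For $\alpha\ge3$, the proportion of residue classes modulo $2^\alpha$ that contain a Catalan number is at most $6\cdot2^{-\alpha/\log_2(2\alpha+2)}$.
\end{thm}

\noindent The new ingredient in Theorems \ref{thm1} and \ref{thm2} is a power saving for sums of $\chi(B(n))$ when $\chi$ has conductor $p^\beta$ with $\beta\ge2$. Lucas's theorem no longer factors such a sum over the digits of $n$. We cut the base $p$ expansion into blocks of length $\beta-1$. Only neighbouring blocks interact, and the matrix of this interaction has large families of orthogonal rows.

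\subsection{Notation}
The letter $p$ stands for an odd prime, and $h=(p+1)/2$. We let $\D=\D(p)$ be the set of nonnegative integers all of whose base $p$ digits are less than $h$, and put $\D_k=\D\cap[0,p^k)$, so that $|\D_k|=h^k$. The ring of power series in $\Z_p[[y]]$ whose coefficients tend to $0$ is denoted by $\A$. Characters modulo powers of $p$ are regarded as characters of $\Z_p^\times$. We write $e(x)=e^{2\pi ix}$, $\{x\}$ for the fractional part of $x$, and $\|x\|$ for its distance to $\Z$. The number of distinct prime factors of $m$ is $\omega(m)$, and $\log_2$ is the logarithm to base $2$. Implied constants are absolute unless a subscript says otherwise.

\section{Setup}

We begin with the effect on $B(n)$ of appending a digit to $n$. The lemma below is an analytic form of classical congruences of Lucas and Jacobsthal type (see \cite{Gr}). For $0\le d<h$, put
\[\gamma_d=2\sum_{i=d+1}^{2d}\frac1i=2\sum_{i=1}^{2d}\frac{(-1)^{i-1}}{i}\in\Z_p.\]

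\begin{lem}\label{lem:digit}
For $0\le d<h$, there is $\lambda_d\in\A$ with $\lambda_d(y)\equiv p\gamma_dy\Mod{p^2\A}$ such that
\[B(d+pn)=B(d)B(n)\exp(\lambda_d(n))\qquad(n\ge0).\]
\end{lem}

\begin{proof}
Let $E(j)=\prod_{i=1}^{p-1}(1+pj/i)$. From $(pn)!=p^nn!\,(p-1)!^n\prod_{0\le j<n}E(j)$, we get
\[\frac{B(pn)}{B(n)}=\frac{\prod_{0\le j<2n}E(j)}{\prod_{0\le j<n}E(j)^2}=\exp(W(n)),\qquad
W(y)=\sum_{k\ge1}\frac{(-1)^{k-1}p^k}{k}\Big(\sum_{i=1}^{p-1}i^{-k}\Big)\big(s_k(2y)-2s_k(y)\big),\]
where $s_k$ is the polynomial with $s_k(n)=\sum_{0\le j<n}j^k$.

We claim that $W\in p^2\A$. For $k=1,2$, the last bracket equals $y^2$ and $2y^3-y^2$ respectively, and $p$ divides $\sum_{i=1}^{p-1}1/i$. For $k=3$, we have $s_3=y^2(y-1)^2/4$ and $p^2\mid p^3/3$. For $k\ge4$, the von Staudt--Clausen theorem gives $p(k+1)s_k\in\Z_p[y]$. The coefficients of the $k$th term then have valuation at least $k-1-v_p(k(k+1))$, which is at least $2$ and tends to infinity. This proves the claim. Finally,
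\[\frac{B(d+pn)}{B(pn)}=B(d)\prod_{i=1}^{2d}\Big(1+\frac{2pn}{i}\Big)\prod_{i=1}^{d}\Big(1+\frac{pn}{i}\Big)^{-2},\]
and $\log(1+pcy)\equiv pcy\Mod{p^2\A}$ for $c\in\Z_p$.
\end{proof}

For $0\le d<h$ and $y\in\Z_p$, define the unit $G(d+py)=B(d)\exp(\lambda_d(y))$. Since $\lambda_d\in p\A$, for each $\beta\ge1$ the class of $G(x)$ modulo $p^\beta$ depends only on $x$ modulo $p^\beta$. Iterating the lemma, we find for $v\in\D_\ell$ and integers $y\ge0$ that
\begin{equation}\label{eq:F}
B(v+p^\ell y)=B(y)F_{\ell,v}(y),\qquad F_{\ell,v}(y)=\prod_{i=0}^{\ell-1}G\big(\lfloor v/p^i\rfloor+p^{\ell-i}y\big).
\end{equation}
In particular, $B(n)$ and $C_n$ are prime to $p$ for $n\in\D$.

Call a map $\Psi:\D_k\to\Z_p^\times$ \emph{admissible} if, for each $\beta\ge1$, the class of $\Psi(u)$ modulo $p^\beta$ depends only on $u$ modulo $p^\beta$. We shall study the averages
\begin{equation}\label{eq:S}
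S(\chi)=\frac1{h^k}\sum_{u\in\D_k}\chi\big(B(u+p^kw)\Psi(u)\big)e(\xi u),
\end{equation}
where $k\ge1$, $\Psi$ is admissible, $w\in\D$ and $\xi\in\mathbb R$. The parameters $w$ and $\xi$ are needed only for Theorem \ref{thm2}.

We now reduce Theorem \ref{thm1} to a bound for these averages. Let $m=p^\alpha$ and $\gcd(a,m)=p^\nu$. Put $\epsilon=1$ if $p=3$ and $\epsilon=0$ otherwise, and let $j=\nu+\epsilon$. We use the indices
\begin{equation}\label{eq:n}
n=\frac{p^j+1}{2}+p^{j+1}u,\qquad u\in\D_k.
\end{equation}
Here $p\nmid n$ and $2n-1=p^j(1+2pu)$. If $p\ge5$, then $p\nmid n+1$. If $p=3$, then $2(n+1)/3=1+3^{j-1}+2\cdot3^ju$ is prime to $3$. Also, $n-1=v+p^{j+1}u$ with $v=(p^j-1)/2\in\D_{j+1}$. Hence \eqref{eq:F} gives
\[C_n=\frac{2(2n-1)}{n(n+1)}B(n-1)=p^\nu B(u)\Psi(u),\qquad
\Psi(u)=\frac{2(1+2pu)F_{j+1,v}(u)}{n\cdot p^{-\epsilon}(n+1)},\]
and this $\Psi$ is admissible.

If $\nu=\alpha$, the choice $u=0$ proves the theorem. Otherwise let $\mu=\alpha-\nu\ge1$. By orthogonality, the number of indices \eqref{eq:n} with $C_n\equiv a\Mod m$ is
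\[J=\frac{h^k}{\varphi(p^\mu)}\sum_{\chi\bmod p^\mu}\overline\chi(a/p^\nu)S(\chi),\]
where $w=0$ and $\xi=0$. The principal character has $S(\chi)=1$. As in the least totient problem \cite{Jha}, we separate the other characters by conductor. Let $\Sigma_1$ be the sum of $|S(\chi)|$ over those of conductor $p$, and $\Sigma_2$ the sum over those of larger conductor. Then
\begin{equation}\label{eq:goal}
\Sigma_1+\Sigma_2<1\quad\Longrightarrow\quad N(a,m)<p^{\nu+\epsilon+1+k}.
\end{equation}

\section{Characters of small conductor}

Let $\chi$ have conductor $p$, and put
\[T(\chi,\xi)=\frac1h\sum_{d=0}^{h-1}\chi(B(d))e(\xi d).\]
We have $G(d+py)\equiv B(d)\Mod p$, and $\chi(\Psi(u))$ depends only on the last digit of $u$. Thus \eqref{eq:S} factors over the digits, and
\begin{equation}\label{eq:small}
|S(\chi)|\le\prod_{i=1}^{k-1}|T(\chi,p^i\xi)|.
\end{equation}
Part (i) of the next lemma is essentially \cite[Lemma 2.1]{Bu}, and part (ii) follows the method of \cite{GLS}.

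\begin{lem}\label{lem:T}
Let $\chi$ have conductor $p$. Then
\begin{enumerate}
\item[(i)] $|T(\chi,0)|<1$;
\item[(ii)] $T(\chi,\xi)\ll p^{-1/8}(\log p)^{1/2}$ for all real $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|T(\chi,0)|=1$, then $\chi(B(d))=\chi(B(0))=1$ for all $d<h$. Taking ratios, we get $\chi(2)\chi(2d-1)=\chi(d)$ for $1\le d<h$. The case $d=1$ gives $\chi(2)=1$. Induction then gives $\chi(n)=1$ for all $1\le n<p$, a contradiction.

For (ii), van der Corput's inequality with $E=\lfloor p^{1/4}\rfloor$ yields
\[|T(\chi,\xi)|^2\ll\frac1E+\frac1{hE}\sum_{b=1}^{E-1}\Big|\sum_{d=0}^{h-1-b}\chi(R_b(d))\Big|,\qquad
R_b(x)=\prod_{i=1}^b\frac{2(2x+2i-1)}{x+i}.\]
We use Weil's bound in its completed form (see \cite[Chapters 11 and 12]{IK}): if a rational function $R$ over $\mathbb F_p$ has $s\ge1$ finite zeros and poles, all simple, then the sum of $\chi(R(d))$ over an interval of length at most $p$ is $O(s\sqrt p\log p)$. The zeros and poles of $R_b$ are the distinct points $-i/2$ with $1\le i\le2b$. Therefore $|T(\chi,\xi)|^2\ll E^{-1}+Ep^{-1/2}\log p$, as required.
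\end{proof}

\section{Characters of large conductor and proof of Theorem \ref{thm1}}

Let $M$ be the largest number of digits $0\le d<h$ for which the $\gamma_d$ lie in one class modulo $p$, and put
\[\rho=pM/h^2.\]
We shall save a factor $\rho^{1/2}$ for each digit, so we first bound $\rho$.

\begin{lem}\label{lem:rho}
For every odd prime $p$, we have $\rho<4h^{-1/3}$ and $p\rho^{15}<1$. For $p=3$, we have $p\rho^4<1$.
\end{lem}

\begin{proof}
For $0\le d<d+b<h$, we have
\[\gamma_{d+b}-\gamma_d=2\sum_{i=1}^{2b}\frac{(-1)^{i-1}}{2d+i}.\]
As a rational function of $d$ over $\mathbb F_p$, the right side has $2b$ distinct simple poles, whose residues sum to zero. So it has at most $2b-2$ zeros. List in increasing order $M$ digits with the same value of $\gamma_d$ modulo $p$. Their $M-1$ gaps have sum at most $h-1$, and at most $2b-2$ of the gaps equal $b$. For any integer $E\ge1$, it follows that
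\[(E+1)(M-1)\le h-1+\sum_{b=1}^E(E+1-b)(2b-2)=h-1+\frac{E^3-E}{3}.\]
The choices $E=2$, $3$ and $\lfloor h^{1/3}\rfloor$ give
\begin{equation}\label{eq:M}
M\le\frac{h+4}{3},\qquad M\le\frac{h+11}{4},\qquad M\le2h^{2/3}.
\end{equation}

Since $\rho<2M/h$, the third bound proves the first assertion. It also gives $p\rho^{15}<2^{31}h^{-4}<1$ for $h\ge216$. The second bound gives $p\rho^{15}<2h(1/2+11/(2h))^{15}$. This expression is convex in $\log h$ and is less than $0.72$ at $h=21$ and $h=216$, which covers $21\le h\le216$. For $p=19,23,29,31,37$, the first bound gives $M\le4,5,6,6,7$ respectively, and in each case $p\rho^{15}<0.8$. For the remaining primes, we compute from $\gamma_{d+1}-\gamma_d=1/((d+1)(2d+1))$:
\[
\begin{array}{c|l|c}
p&\gamma_0,\dots,\gamma_{h-1}\bmod p&\rho\\\hline
3&0,1&3/4\\
5&0,1,2&5/9\\
7&0,1,0,1&7/8\\
11&0,1,3,6,8,9&11/36\\
13&0,1,12,6,0,11,12&26/49\\
17&0,1,4,12,9,6,14,0,1&34/81
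\end{array}
\]
The largest value of $p\rho^{15}$ here is $7(7/8)^{15}<0.95$. Finally, $3(3/4)^4=243/256$.
\end{proof}

The next lemma is the central estimate.

\begin{lem}\label{lem:matrix}
Let $\chi$ have conductor $p^{\ell+1}$ with $\ell\ge1$. For $v\in\D_\ell$, the value $\chi(F_{\ell,v}(y))$ depends only on $y$ modulo $p^\ell$. The matrix
\[\mathbf M=h^{-\ell}\big(\chi(F_{\ell,v}(y))\big)_{v,y\in\D_\ell}\]
has Euclidean operator norm at most $\rho^{\ell/2}$.
\end{lem}

\begin{proof}
Let $d_1,\dots,d_\ell$ be the digits of $v$, starting from the most significant. Put $x_0=y$ and $x_t=d_t+px_{t-1}$. Then
\[F_{\ell,v}(y)=B(d_1)\cdots B(d_\ell)\exp\Big(\sum_{t=1}^\ell\lambda_{d_t}(x_{t-1})\Big).\]
The sum lies in $p\A$, which proves the first assertion. Since $x_{t-1}$ is a constant plus $p^{t-1}y$, Lemma \ref{lem:digit} gives
\begin{equation}\label{eq:linear}
\lambda_{d_t}(x_{t-1})\equiv c_t+\gamma_{d_t}p^ty\Mod{p^{t+1}\A}
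\end{equation}
with a constant $c_t\in p\Z_p$.

Colour the digits $0,\dots,h-1$ with $M$ colours so that distinct digits of the same colour have distinct $\gamma_d$ modulo $p$. This divides $\D_\ell$ into $M^\ell$ families, according to the sequence of colours of the digits. Let $v\ne v'$ belong to one family, and let $t$ be the first position with $d_t\ne d'_t$. In the ratio $F_{\ell,v}/F_{\ell,v'}$, the terms before position $t$ cancel exactly. By \eqref{eq:linear},
\[\frac{F_{\ell,v}(y)}{F_{\ell,v'}(y)}=c\exp(p^tf(y)),\qquad f(y)\equiv(\gamma_{d_t}-\gamma_{d'_t})y\Mod{p\A},\]
where $c\in\Z_p^\times$. As $\gamma_{d_t}-\gamma_{d'_t}$ is a unit, $f$ preserves $p$-adic distances, and so it permutes the classes modulo $p^\ell$. The map $z\mapsto\chi(\exp(p^tz))$ is an additive character modulo $p^\ell$. It is nontrivial because $t\le\ell$ and $\chi$ is nontrivial on $1+p^\ell\Z_p$. Consequently,
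\[\sum_{y\bmod p^\ell}\chi(F_{\ell,v}(y))\,\overline\chi(F_{\ell,v'}(y))=0.\]

Enlarge $h^\ell\mathbf M$ by allowing all columns $y$ modulo $p^\ell$; this cannot decrease its norm. The rows in one family are now orthogonal and have length $p^{\ell/2}$, so they form a matrix of squared norm $p^\ell$. Adding over the families, we see that the squared norm of $h^\ell\mathbf M$ is at most $(pM)^\ell$.
\end{proof}

\begin{lem}\label{lem:large}
If $\chi$ has conductor $p^\beta$ with $\beta\ge2$, and $k\ge2\beta$, then $|S(\chi)|\le\rho^{(k-2\beta)/2}$.
\end{lem}

\begin{proof}
Let $\ell=\beta-1$ and $K=\lfloor(k-1)/\ell\rfloor-1$, so that $K\ell\ge k-2\ell$. Write
\[u+p^kw=d+p\big(u_0+u_1p^\ell+\dots+u_Kp^{K\ell}+zp^{(K+1)\ell}\big),\qquad 0\le d<h,\quad u_i\in\D_\ell.\]
Fix $d$ and $z$. The blocks $u_0,\dots,u_K$ then range independently over $\D_\ell$. By \eqref{eq:F} and the first assertion of Lemma \ref{lem:matrix},
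\[\chi\big(B(u+p^kw)\Psi(u)\big)=\chi\big(G(d+pu_0)\Psi(d+pu_0)\big)\,\chi\big(B(u_K+p^\ell z)\big)\prod_{i=0}^{K-1}\chi\big(F_{\ell,u_i}(u_{i+1})\big).\]
Moreover, $e(\xi u)$ is a product of unimodular functions of the individual blocks. So the average over the blocks equals
\[h^{-\ell}\,\mathbf 1^{T}U_0\mathbf MU_1\mathbf M\cdots\mathbf MU_K\mathbf 1,\]
where the $U_i$ are diagonal unitary matrices and $\mathbf 1$ is the vector of $h^\ell$ ones. By Lemma \ref{lem:matrix}, its modulus is at most $\rho^{K\ell/2}\le\rho^{(k-2\beta)/2}$. Now average over $d$ and $z$.
\end{proof}

Together, \eqref{eq:small} and Lemmas \ref{lem:T}(ii), \ref{lem:rho} and \ref{lem:large} give an absolute constant $p_0>3$ such that
\begin{equation}\label{eq:uniform}
|S(\chi)|\le p^{-(k-2\beta)/9}
\end{equation}
whenever $p\ge p_0$, $\chi$ is a nonprincipal character modulo $p^\beta$, and $k\ge2\beta$.

\begin{proof}[Proof of Theorem \ref{thm1}]
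If $p\ge p_0$, take $k=12\mu$. Then \eqref{eq:uniform} gives $\Sigma_1+\Sigma_2\le p^{\mu-10\mu/9}<1$. By \eqref{eq:goal}, we have $N(a,m)<p^{\nu+1+12\mu}\le m^{13}$.

If $p<p_0$, take $k=32\mu+c$ with $c$ a positive integer. Only finitely many characters have prime conductor below $p_0$. So \eqref{eq:small} and Lemma \ref{lem:T}(i) give $\Sigma_1<1/2$ once $c$ exceeds an absolute constant. By Lemmas \ref{lem:rho} and \ref{lem:large},
\[\Sigma_2\le p^\mu\rho^{15\mu+c/2}\le\rho^{c/2}<1/2\]
for a large enough absolute $c$. Hence $N(a,m)<p^{\nu+2+32\mu+c}\le p_0^{c+2}m^{32}$. For $p=3$, the inequality $p\rho^4<1$ allows us to take $k=10\mu+c$ instead.
\end{proof}

\section{Moduli with several prime factors}

For Theorem \ref{thm2}, we first need many integers with small digits in several bases at once.

\begin{lem}\label{lem:box}
Let $D\ge1$ and $q_1\le\dots\le q_D\le2X$, with $q_1$ sufficiently large in terms of $D$. Then there are $\gg_DX$ integers $1\le n\le X$ such that $\{n/q_l\}<1/2$ for all $l\le D$.
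\end{lem}

\begin{proof}
Put $q_{D+1}=2X$. We claim that for $1\le j\le D+1$ and $0<\kappa\le1/4$, there is $\delta=\delta(j,\kappa)\in(0,\kappa]$ with the following property. If $q_1$ is large in terms of $j$ and $\kappa$, then some integer $0<n\le\kappa q_j$ satisfies
\[\delta\le\{n/q_l\}\le\kappa\qquad(1\le l\le j).\]
For $j=1$, take $n=\lfloor\kappa q_1\rfloor$ and $\delta=\kappa/2$. For $j>1$, let $n'$ and $\delta'$ be given by the case $(j-1,\kappa/2)$. Put $Q=\lceil2/\delta'\rceil^{j-1}$ and $b=\lfloor\kappa q_j/(2Q)\rfloor$, so that $b\ge\kappa q_j/(4Q)$ when $q_1$ is large. Dirichlet's approximation theorem gives $1\le s\le Q$ with $\|sb/q_l\|\le\delta'/2$ for all $l<j$. Then $n=n'+sb$ proves the claim with $\delta=\min(\delta'/2,\kappa/(4Q))$.

Apply the claim with $j=D+1$ and $\kappa=1/4$, obtaining $n\le X/2$. By the pigeonhole principle, at least $(X/2)\lceil1/\delta\rceil^{-D}$ integers $0\le t\le X/2$ satisfy $\|t/q_l\|<\delta$ for all $l\le D$. Each $n+t$ has the required property.
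\end{proof}

Write $m=p_1^{\alpha_1}\cdots p_r^{\alpha_r}$ and $X=m^{27r}$. Let $\mathcal N$ be the set of $1\le n\le X$ that lie in $\D(p_i)$ for every $i$. In the next lemma we separate the bases by truncation and the Chinese remainder theorem, a device used for sums of digits by B\'esineau \cite{Be} and Kim \cite{Ki}.

\begin{lem}\label{lem:joint}
If $p_i\ge p_0$ for all $i$, and $\chi$ is a nonprincipal character modulo $m$, then
\[\sum_{n\in\mathcal N}\chi(C_n)\ll rX/m^2.\]
\end{lem}

\begin{proof}
Factor $\chi=\chi_1\cdots\chi_r$ with $\chi_i$ modulo $p_i^{\alpha_i}$, and suppose that $\chi_1$ is nonprincipal. Let $f_i(n)=\chi_i(C_n)$ for $n\in\D(p_i)$, and $f_i(n)=0$ otherwise. Let $P_i$ be the least power of $p_i$ that is at least $m^{26}$, and let $g_i$ be the function of period $P_i$ that agrees with $f_i$ on $[0,P_i)$. Put
\[Q_i=P_i/p_i^{\alpha_i}\ge m^{25},\qquad P=P_1\cdots P_r\le X,\qquad H=m^{23}.\]

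If $n\equiv v\Mod{P_i}$ and $p_i^j\le Q_i$, then $\lfloor n/p_i^j\rfloor\equiv\lfloor v/p_i^j\rfloor\Mod{p_i^{\alpha_i}}$. So \eqref{eq:F} gives
\[f_i(n)=g_i(n)\tau_i(\lfloor n/Q_i\rfloor).\]
Here $\tau_i(z)=\chi_i(B(z))\overline{\chi_i}(B(z'))$ for $z\in\D(p_i)$, with $z'$ the least nonnegative residue of $z$ modulo $p_i^{\alpha_i}$, and $\tau_i(z)=0$ otherwise. For all but $O(rX/m^2)$ integers $n\le X$, each $\lfloor(n+s)/Q_i\rfloor$ is constant for $0\le s<H$. Averaging over these shifts and using $|\tau_i|\le1$, we obtain
\begin{equation}\label{eq:shift}
\sum_{n\in\mathcal N}\chi(C_n)\ll\frac{rX}{m^2}+\sum_{n\le X}|V(n)|,\qquad
V(n)=\frac1H\sum_{s=0}^{H-1}\prod_{i=1}^rg_i(n+s).
\end{equation}

Next, let $k$ be least with $p_1^k\ge m^{20}$, so that $p_1^k\le m^{21}$ and $p_1^k\mid P_1$. Apart from at most $2p_1^k$ points, any $H$ consecutive integers form a union of blocks of length $p_1^k$ starting at multiples of $p_1^k$. On such a block, $g_1$ takes the values $f_1(u+p_1^kw)$ with $0\le u<p_1^k$ and $w$ fixed. These vanish unless $w\in\D(p_1)$. In that case we apply \eqref{eq:uniform} with the admissible map $\Psi(u)=(u+p_1^kw+1)^{-1}$. Since $p_1^{k-2\alpha_1}\ge m^{18}$, we conclude that
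\begin{equation}\label{eq:short}
\Big|\frac1H\sum_{s=0}^{H-1}g_1(n+s)e(\xi s)\Big|\le\frac3{m^2}\qquad(n\in\Z,\ \xi\in\mathbb R).
\end{equation}

Put $P'=P/P_1$, and expand $g_2(n)\cdots g_r(n)=\sum_{b\bmod P'}c_be(bn/P')$, where $\sum_b|c_b|^2\le1$. Fix $n$ modulo $P_1$ and let it vary modulo $P'$, which is coprime to $P_1$. By Parseval's identity and \eqref{eq:short}, the mean of $|V(n)|^2$ is
\[\sum_{b\bmod P'}|c_b|^2\Big|\frac1H\sum_{s=0}^{H-1}g_1(n+s)e(bs/P')\Big|^2\le\frac9{m^4}.\]
As $V$ has period $P\le X$, the Cauchy--Schwarz inequality gives $\sum_{n\le X}|V(n)|\le6X/m^2$. Insert this into \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $r\le1/\eta$, and there are $O_\eta(1)$ prime powers $p_i^j\le2X$ with $j\ge1$. All of them are at least $m^\eta$. If $n\le X$ satisfies $\{n/p_i^j\}<1/2$ for these, then it does so for all $j\ge1$, and hence $n\in\mathcal N$. So Lemma \ref{lem:box} gives $|\mathcal N|\gg_\eta X$. By orthogonality and Lemma \ref{lem:joint},
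\[\#\{n\in\mathcal N:C_n\equiv a\Mod m\}=\frac{|\mathcal N|}{\varphi(m)}+O_\eta\Big(\frac X{m^2}\Big),\]
which is positive when $m$ is large in terms of $\eta$.
\end{proof}

\section{Powers of two}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\Pi(x)$ be the product of the odd positive integers up to $x$, and let $s(n)$ be the number of ones in the binary expansion of $n$. The odd part of $n!$ is $\prod_{i\ge0}\Pi(\lfloor n/2^i\rfloor)$, and $v_2(B(n))=s(n)$. Therefore, for $n\ge1$,
\begin{equation}\label{eq:two}
C_{n-1}=\frac{B(n)}{2(2n-1)}=\frac{2^{s(n)-1}\,\Pi(2n)}{(2n-1)\prod_{i\ge0}\Pi(\lfloor n/2^i\rfloor)}.
\end{equation}
For $\alpha\ge3$, the product of all odd classes modulo $2^\alpha$ is $1$. So $\Pi(x)$ modulo $2^\alpha$ depends only on $x$ modulo $2^\alpha$.

Suppose that the binary expansion of $n$ has a run of more than $\alpha$ zeros, and delete one of them. This changes neither $s(n)$ nor $n$ modulo $2^\alpha$. Its only effect on the sequence $(\lfloor n/2^i\rfloor\bmod2^\alpha)_{i\ge0}$ is to remove a term equal to $0$. By \eqref{eq:two}, the class of $C_{n-1}$ modulo $2^\alpha$ is unchanged.

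We may thus assume that each one in $n$ is followed by at most $\alpha$ consecutive zeros. There are $(\alpha+1)^s$ such $n$ with $s(n)=s$. Let $L=\lfloor\alpha/\log_2(2\alpha+2)\rfloor$, so that $(\alpha+1)^L\le2^{\alpha-L}$. The integers with $s(n)\le L$ give at most $2(\alpha+1)^L$ classes, and all others have $2^L\mid C_{n-1}$. In total at most $3\cdot2^{\alpha-L}$ classes are attained, which proves the theorem.
\end{proof}

\end{document}
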